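\documentclass[11pt,letterpaper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ymax}{y_{\max}}

\begin{document}

\title{\boldmath The integrality ratio of the prize-collecting stroll LP is at most $\frac85$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm for the prize-collecting stroll problem whose solution costs
at most $\frac85$ times the value of the natural LP relaxation.
The best previous upper bound on the integrality ratio was $1.6662$, due to Blauth, Klein and N\"agele \cite{BKN}.
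\end{abstract}

\section{Introduction}

The prize-collecting stroll problem is the $s$-$t$-path version of the prize-collecting TSP.
The integrality ratio of its natural LP relaxation (\eqref{eq:lp} below) is not known.
It is at least $\frac32$, because large penalties turn the problem into the $s$-$t$-path TSP.
An, Kleinberg and Shmoys \cite{AKS} proved an upper bound of $1.9535$, and Blauth, Klein and N\"agele \cite{BKN} reduced it to $1.6662$.
We prove an upper bound of $\frac85$. We do not reach $\frac32$, so the exact ratio remains open.

Two neighboring questions were answered very recently.
Li \cite{LiGap} showed that the integrality ratio for the $s$-$t$-path TSP is $\frac32$,
and Alimi \cite{Ali} showed that the one for the prize-collecting TSP with closed tours is slightly below $\frac32$.
Together with a reduction of Li \cite{LiRed}, the latter result also gives an approximation ratio slightly below $\frac32$ for strolls.
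That guarantee is relative to the integral optimum and does not bound the integrality ratio.

An instance consists of a finite metric space $(V,c)$, distinct vertices $s,t\in V$, and penalties $\pi_v\ge0$ for $v\in V$, with $\pi_s=\pi_t=0$.
We look for an $s$-$t$-path that minimizes its length plus the penalties of the vertices it misses.
It suffices to find a \emph{stroll}: a multiset $H$ of edges from $E=\binom V2$ that forms a connected graph on the set $V(H)$ of its endpoints
and has $\odd(H)=\{s,t\}$, where $\odd(H)$ is the set of odd-degree vertices.
Shortcutting an Eulerian walk in $H$ gives a path of cost at most $\cost(H)\coloneqq c(H)+\pi(V\setminus V(H))$.

The bounds below $\frac53$ for the $s$-$t$-path TSP rest on a fact from \cite{AKS}: the $s$-$t$-cuts of LP value less than $2$ form a chain.
With penalties this fails, because vertices that the LP visits only to a small extent can change sides.
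Our proof does not use this chain.

\section{Three strolls from one tree}

We consider the relaxation
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\ & c(x)+\sum_{v\in V}\pi_v(1-y_v)\\
\text{s.t.}\quad & x(\delta(U))\ge 1 && \text{for } \{s\}\subseteq U\subseteq V\setminus\{t\},\\
& x(\delta(U))\ge 2y_v && \text{for } v\in U\subseteq V\setminus\{s,t\},\\
& y_s=y_t=1,\quad 0\le y\le 1,\quad x\ge 0 .
\end{aligned}
\end{equation}
It is often stated with additional degree constraints. They can only increase the LP value, so our bound holds for that version too.
Let $(x,y)$ be a rational optimum solution.
We write $x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_{e}c(e)x_e$, and for $U\subseteq V$ we put
\[
\ymax(U)\coloneqq\max_{v\in U}y_v \qquad\text{and}\qquad \Pi(U)\coloneqq\sum_{v\in U}\pi_v(1-y_v),
\]
with $\ymax(\emptyset)=0$. So the LP value is $c(x)+\Pi(V)$.

A $T$-join is an edge set $J$ with $\odd(J)=T$, and a $T$-cut is a cut $\delta(U)$ with $|U\cap T|$ odd.
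A \emph{parity correction vector} for $T$ is a vector $q\ge0$ with $q(C)\ge1$ for all $T$-cuts $C$.
For nonnegative edge costs, a cheapest $T$-join costs no more than any such vector \cite{EJ}.
Alimi showed that parity correction can collect some prizes at no extra charge.

\begin{lemma}[{\cite[Lemma 2.2]{Ali}}]\label{lem:alimi}
Let $\emptyset\ne K\subseteq V$ and $T\subseteq K$ with $|T|$ even.
One can compute in polynomial time an edge multiset $M$ with $\odd(M)=T$, all of whose components with an edge meet $K$, that has the following property.
If $y\in[0,1]^V$ and $q$ is a parity correction vector for $T$ with $q(\delta(U))\ge \ymax(U)$ for all $U\subseteq V\setminus K$, then
\[
c(M)+\pi\bigl(V\setminus(K\cup V(M))\bigr)\ \le\ c(q)+\pi(V\setminus K)-\tfrac14\sum_{v\in V\setminus K}\pi_vy_v .
\]
\end{lemma}

Our algorithm starts by raising all $s$-$t$-cuts to the value $\frac74$ as cheaply as possible.
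For an $s$-$t$-cut $C$ let $z_C\coloneqq 2-x(C)$. Let $u$ be an optimum solution to
\begin{equation}\label{eq:raise}
\min\bigl\{c(u): u\ge0,\ u(C)\ge z_C-\tfrac14 \text{ for all $s$-$t$-cuts } C\bigr\},
\end{equation}
let $\mu$ be an optimum dual solution, and let $\Nscr$ be the support of $\mu$.
This is a minimum-cost flow problem, and $u$, $\mu$ and $\Nscr$ can be computed in polynomial time.
Duality gives
\begin{equation}\label{eq:dual}
c(u)=\sum_{C\in\Nscr}\mu_C\bigl(z_C-\tfrac14\bigr)
\qquad\text{and}\qquad
\sum_{C\in\Nscr:\,e\in C}\mu_C\le c(e)\quad\text{for all } e\in E .
\end{equation}
By complementary slackness, $z_C\ge\frac14$ for all $C\in\Nscr$.

Next we build a tree by the primal-dual method of Goemans and Williamson \cite{GW}, as described in Section~\ref{sec:tree}.
We run it with the edge costs and vertex budgets
\begin{equation}\label{eq:dbeta}
d(e)\coloneqq c(e)+\tfrac29\sum_{C\in\Nscr:\,e\in C}\mu_Cz_C
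\qquad\text{and}\qquad
\beta_v\coloneqq\tfrac{13}{36}\pi_v .
\end{equation}
The result is a tree $(K,B)$ with $s,t\in K$. Let $P\subseteq B$ be its $s$-$t$-path.

Call a cut $C\in\Nscr$ \emph{lonely} if $|B\cap C|=1$, and call the edge in $B\cap C$ lonely as well.
All lonely edges belong to $P$. Number them $e_1,\dots,e_k$ from $s$ to $t$, and let $\ell_m\coloneqq c(e_m)$.
Following Seb\H{o} and van Zuylen \cite{SvZ}, we will delete them and correct the parity of the forest $F\coloneqq B\setminus\{e_1,\dots,e_k\}$.
The vertex sets $A_0,\dots,A_k$ of the components of $(K,F)$ are called \emph{segments}.
Here $s\in A_0$, $t\in A_k$, and $e_m$ joins $A_{m-1}$ and $A_m$.

An edge $f$ of the parity correction that joins $A_i$ and $A_j$ with $i<j$ skips the segments in between.
In \cite{SvZ} all of them are reconnected by doubled lonely edges. We also allow giving some of them up.
Choose $i\le a<b\le j$, add two copies of each of $e_{i+1},\dots,e_a$ and $e_{b+1},\dots,e_j$, and pay the penalties of $A_{a+1},\dots,A_{b-1}$.
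With
\begin{equation}\label{eq:g}
g(i,j)\coloneqq\max_{i\le a<b\le j}\ \Bigl(\sum_{m=a+1}^{b}\ell_m-\tfrac12\sum_{m=a+1}^{b-1}\pi(A_m)\Bigr)\ \ge\ 0,
\end{equation}
the best choice of $a$ and $b$ costs
\begin{equation}\label{eq:r}
r(f)\coloneqq 2\sum_{m=i+1}^{j}\ell_m-2g(i,j)\ \ge\ 0 .
\end{equation}
For an edge $f$ inside a segment let $r(f)\coloneqq0$. Note that $r$ vanishes on $B$.

The complete algorithm is as follows.
\begin{enumerate}
\item Solve \eqref{eq:lp}, and then \eqref{eq:raise} and its dual.
\item Compute the tree $(K,B)$ for the costs and budgets \eqref{eq:dbeta}.
\item Construct three strolls.
\begin{enumerate}
\item $H_1$ consists of $B$ and the multiset $M$ from Lemma~\ref{lem:alimi} for $T=\odd(B)\triangle\{s,t\}$.
\item $H_2$ consists of $P$ and two copies of $B\setminus P$.
\item Compute an $(\odd(F)\triangle\{s,t\})$-join $J\subseteq\binom K2$ of minimum $(c+r)$-cost.
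Take $F$, $J$, and for each $f\in J$ the doubled edges that attain $r(f)$.
$H_3$ is the component of this multigraph that contains $s$.
\end{enumerate}
\item Output the cheapest of $H_1,H_2,H_3$.
\end{enumerate}

\section{Outline of the analysis}

As in Wolsey's analysis \cite{Wol}, we would like to use $\frac12x$ for parity correction.
It can be too small on two kinds of cuts.
The first kind cuts off only vertices with $y_v<1$. We repair these cuts by fractions of tree edges and charge the cost to $\Pi$, as in \cite{Ali}.
The second kind are the $s$-$t$-cuts, and here the three strolls behave differently.

For $H_1$ we add $\frac18\chi^P+\frac12u$. For $H_3$ we add $\frac12\chi^P$, but gain from the deletion.
The stroll $H_2$ needs no repair and is cheap when $P$ is long.
Trading these effects against each other goes back to Seb\H{o} \cite{Seb}, and Traub \cite{Tra} combines three such bounds for $T$-tours.
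We use the weights $\frac8{15},\frac3{15},\frac4{15}$ for $H_1,H_2,H_3$, which make $c(P)$ cancel.

It remains to pay for $u$. By \eqref{eq:dual}, its cost is distributed over the cuts in $\Nscr$, each with the share $\mu_C(z_C-\frac14)$.
We will show that $H_3$ gains $\mu_Cz_C$ for every lonely cut $C$, at the price of an additional $\frac12\Pi(K)$.
A random tree with marginals $x$ would make $C$ lonely with probability at least $z_C$,
and the surcharge in $d$ gives our single tree the same advantage.
So the gain is $\mu_Cz_C^2$, and this suffices because $z^2\ge z-\frac14$.

\section{The tree}\label{sec:tree}

This section applies to arbitrary edge costs $d\ge0$ and budgets $\beta\ge0$ with $\beta_s=\beta_t=0$, and to any feasible solution $(x,y)$ of \eqref{eq:lp}.
We will use it twice.

Start with the forest without edges and with $\lambda_S=0$ for all $S\subseteq V$.
A component $S$ of the current forest is \emph{active} if it contains $s$ or $t$, or if $\sum_{S'\subseteq S}\lambda_{S'}<\beta(S)$.
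Increase $\lambda_S$ at unit speed for all active components.
Whenever an edge $e$ between two components satisfies $\sum_{S:\,e\in\delta(S)}\lambda_S=d(e)$, add it to the forest, one edge at a time.
Stop when only one component is active; it contains both $s$ and $t$.

Let $\Lscr$ be the laminar family of all sets that were components at some time.
A set $S\in\Lscr$ with $s,t\notin S$ is \emph{exhausted} if $\sum_{S'\subseteq S}\lambda_{S'}=\beta(S)$.
Take the tree that contains $s$. As long as exactly one of its edges leaves some exhausted set, delete the vertices of this set from the tree.
The result is $(K,B)$.

Alimi \cite[Lemmas 2.1 and 5.1]{Ali} proved the following for a single root. We adapt his argument to two endpoints.

\begin{lemma}\label{lem:tree}
Let $\Gamma\coloneqq d(x)+2\sum_{v\in V}\beta_v(1-y_v)-2\beta(V\setminus K)$. Then $d(B)\le\Gamma$.
Moreover, there is a vector $w\ge0$ with support in $B$ such that
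\[
d(B)+d(w)\ \le\ \Gamma+2\sum_{v\in K}\beta_v(1-y_v)
\]
and $w(\delta(U))\ge1-\ymax(U\cap K)$ for all $U\subseteq V\setminus\{s,t\}$ with $|B\cap\delta(U)|$ odd.
\end{lemma}

\begin{proof}
No set in $\Lscr$ that avoids $s$ and $t$ exceeds its budget, and $V\setminus K$ is a disjoint union of exhausted sets. Hence
\begin{equation}\label{eq:budget}
\sum_{S\subseteq X}\lambda_S\le\beta(X)\quad\text{for all }X\subseteq V\setminus\{s,t\},
\qquad\text{with equality for } X=V\setminus K .
\end{equation}
Let $\Lambda$ be the integral over time of the number of active components minus one.
We have $d(x)\ge\sum_S\lambda_S\,x(\delta(S))$.
While $s$ and $t$ are in different components, the cuts of these two components have total $x$-value at least $2$.
Every component $S$ without $s$ and $t$ has $x(\delta(S))\ge2\ymax(S)$. Therefore
\begin{equation}\label{eq:Lambda}
2\Lambda\ \le\ d(x)+2\sum_{S\subseteq V\setminus\{s,t\}}\lambda_S\bigl(1-\ymax(S)\bigr)\ \le\ d(x)+2\sum_{v\in V}\beta_v(1-y_v),
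\end{equation}
where the second step is \eqref{eq:budget} for $X=\{v:y_v<\theta\}$, integrated over $\theta\in[0,1]$.

Now fix $X\subseteq K\setminus\{s,t\}$, and call the vertices in $K\setminus X$ \emph{anchors}.
We construct a set $I_X\subseteq B$ such that $|I_X\cap\delta(v)|+|B\cap\delta(v)|$ is even for all $v\in X$, and
\begin{equation}\label{eq:IX}
d(B)+d(I_X)\ \le\ \Gamma+2\beta(X).
\end{equation}
\emph{Accept} an edge of $B$ unless both components that it merged contained an anchor.
For $S\in\Lscr$, the set $S\cap K$ is empty or spans a subtree of $B$, being the intersection of two subtrees of the grown forest.
Induction over the merges thus shows the following for all $S\in\Lscr$ that meet $K$.
If $S$ contains no anchor, the accepted edges connect $S\cap K$.
Otherwise they connect every vertex of $S\cap K$ to an anchor.
In particular, every $v\in X$ has a path of accepted edges to an anchor.
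Let $I_X$ be the symmetric difference of these paths over all $v\in X\cap\odd(B)$. It has the required parities.

Consider a moment of the growth.
Let $\mathcal A$ and $\mathcal D$ be the sets of active and of inactive components that meet $K$, and let $\mathcal A_0\subseteq\mathcal A$ contain those without an anchor.
Contracting the components turns $B$ into a tree on $\mathcal A\cup\mathcal D$, so
\begin{equation}\label{eq:degB}
\sum_{S\in\mathcal A}|B\cap\delta(S)|\ =\ 2(|\mathcal A|-1)-\sum_{S\in\mathcal D}\bigl(|B\cap\delta(S)|-2\bigr).
\end{equation}
The sets in $\mathcal D$ are exhausted, so the pruning made every term of the last sum nonnegative.

The same contraction turns $I_X$ into a forest.
No path in it joins two components with anchors, because the edge of this path that was added last would not have been accepted.
So the number of edges of this forest is at most the number of its non-isolated nodes without an anchor. This gives
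\begin{equation}\label{eq:degI}
\sum_{S\in\mathcal A}|I_X\cap\delta(S)|\ \le\ 2|\mathcal A_0|+\bigl|\{S\in\mathcal D: S\text{ has no anchor and }|I_X\cap\delta(S)|=1\}\bigr| .
\end{equation}
If $S$ is counted in the last term, then $S\cap K\subseteq X$. Then $|B\cap\delta(S)|$ is odd, and hence at least $3$.
So the left-hand sides of \eqref{eq:degB} and \eqref{eq:degI} add up to at most $2(|\mathcal A|-1)+2|\mathcal A_0|$.

We integrate over time. The left-hand sides yield $d(B)+d(I_X)$, because the edges of $B$ are tight.
By \eqref{eq:budget}, the integral of $|\mathcal A|-1$ is $\Lambda-\beta(V\setminus K)$,
and the integral of $|\mathcal A_0|$ is at most $\beta(X\cup(V\setminus K))-\beta(V\setminus K)=\beta(X)$.
With \eqref{eq:Lambda} we obtain \eqref{eq:IX}.

The case $X=\emptyset$ shows $d(B)\le\Gamma$.
Finally, let $X_\theta\coloneqq\{v\in K:y_v<\theta\}$ and $w\coloneqq\int_0^1\chi^{I_{X_\theta}}\,\mathrm d\theta$.
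Integrating \eqref{eq:IX} gives the bound on $d(B)+d(w)$.
Let $U\subseteq V\setminus\{s,t\}$ with $|B\cap\delta(U)|$ odd.
For $\theta>\ymax(U\cap K)$ we have $U\cap K\subseteq X_\theta$, so $|I_{X_\theta}\cap\delta(U)|$ is odd too.
Hence $w(\delta(U))\ge1-\ymax(U\cap K)$.
\end{proof}

\section{Analyzing the three strolls}

We return to the tree computed by the algorithm. Let $w$ be the vector from Lemma~\ref{lem:tree}.
The second stroll satisfies
\begin{equation}\label{eq:H2}
\cost(H_2)\ =\ 2c(B)-c(P)+\pi(V\setminus K).
\end{equation}

\begin{lemma}\label{lem:H1}
$H_1$ is a stroll, and
\[
\cost(H_1)\ \le\ c(B)+c(w)+\tfrac12c(x)+\tfrac18c(P)+\tfrac12c(u)+\pi(V\setminus K)-\tfrac14\sum_{v\in V\setminus K}\pi_vy_v .
\]
\end{lemma}

\begin{proof}
We have $\odd(H_1)=\{s,t\}$, and $H_1$ is connected because every component of $M$ with an edge meets $K$.
Let $q\coloneqq\frac12x+w+\frac18\chi^P+\frac12u$.
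Every $s$-$t$-cut $C$ has $q(C)\ge\frac12\cdot\frac74+\frac18=1$.
Every other $(\odd(B)\triangle\{s,t\})$-cut is of the form $\delta(U)$ with $s,t\notin U$ and $|B\cap\delta(U)|$ odd.
For such a cut, $q(\delta(U))\ge\ymax(U)+1-\ymax(U\cap K)\ge1$.
Moreover, $q(\delta(U))\ge\frac12x(\delta(U))\ge\ymax(U)$ for $U\subseteq V\setminus K$. So Lemma~\ref{lem:alimi} applies to $q$.
\end{proof}

The reconnection cost $r$ is defined only on $\binom K2$. To analyze $H_3$ we therefore move $x$ to these edges.

\begin{lemma}\label{lem:split}
There is a vector $\hat x\ge0$ with support in $\binom K2$ such that $(\hat x,y|_K)$ is feasible for \eqref{eq:lp} on the vertex set $K$,
$c(\hat x)\le c(x)$, and $\hat x(\delta(U\cap K))\le x(\delta(U))$ for all $U\subseteq V$.
\end{lemma}

\begin{proof}
Add $1$ to $x$ on the edge $\{s,t\}$.
Now the connectivity between $s$ and any other vertex $v$ is at least $2y_v$; this includes $v=t$.
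Scale the vector to an Eulerian multigraph.
In such a graph, any vertex can be split off completely so that the edge-connectivity between any two other vertices is preserved \cite{Lov,Mad}.
(Splitting off replaces two edges $\{v',v\}$ and $\{v,v''\}$ by $\{v',v''\}$, and discards loops.)
Do this for all vertices in $V\setminus K$.
No step increases a cut, and by the triangle inequality no step increases the cost.
The added copies of $\{s,t\}$ are untouched. Remove them and scale back.
\end{proof}

For $m=1,\dots,k$ let $C_m\coloneqq\delta(A_0\cup\dots\cup A_{m-1})$.
Seb\H{o} and van Zuylen \cite{SvZ} bound the reconnection cost by an argument that needs every segment to be fully visited by the LP.
Here a segment may have a very small $y$-value, and this is why $r$ allows giving segments up.

\begin{lemma}\label{lem:reconnect}
$\displaystyle \tfrac12\,r(\hat x)\ \le\ \sum_{m=1}^k\ell_m\bigl(\hat x(C_m)-1\bigr)+\tfrac12\Pi(K)$.
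\end{lemma}

\begin{proof}
We may assume $k\ge1$. Contract each segment $A_m$ to a vertex $m$.
Let $\tilde x$ be the vector that results from $\hat x$, and let $\tilde y_m\coloneqq\ymax(A_m)$.
Then $(\tilde x,\tilde y)$ is feasible for \eqref{eq:lp} on $\{0,\dots,k\}$ with endpoints $0$ and $k$.
View $g$ as a cost function on the edges of this instance. By \eqref{eq:r},
\[
\tfrac12\,r(\hat x)\ =\ \sum_{m=1}^k\ell_m\,\hat x(C_m)-g(\tilde x),
\]
so we have to show $g(\tilde x)\ge\sum_{m}\ell_m-\frac12\Pi(K)$.

Apply Lemma~\ref{lem:tree} to the contracted instance, with costs $g$ and budgets $\frac14\pi(A_m)$ for $0<m<k$.
We get a tree $(N,\tilde B)$ with $0,k\in N$ and
\begin{equation}\label{eq:auxtree}
g(\tilde B)+\tfrac12\sum_{m\notin N}\pi(A_m)\ \le\ g(\tilde x)+\tfrac12\sum_{m=1}^{k-1}\pi(A_m)(1-\tilde y_m)\ \le\ g(\tilde x)+\tfrac12\Pi(K).
\end{equation}
A \emph{gap} is a pair $a<b$ of consecutive elements of $N$, and an edge $\{i,j\}$ \emph{spans} it if $i\le a<b\le j$.
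Any $n$ gaps cut $N$ into $n+1$ intervals, so at least $n$ edges of $\tilde B$ span one of them.
By Hall's theorem, we can assign distinct edges of $\tilde B$ to the gaps so that each gap is spanned by its edge.
By \eqref{eq:g}, the edge assigned to the gap $(a,b)$ has $g$-cost at least $\sum_{m=a+1}^b\ell_m-\frac12\sum_{m=a+1}^{b-1}\pi(A_m)$.
Summing over all gaps shows that the left-hand side of \eqref{eq:auxtree} is at least $\sum_m\ell_m$.
\end{proof}

Let $G\coloneqq\sum_{C\in\Nscr\text{ lonely}}\mu_Cz_C$.

\begin{lemma}\label{lem:H3}
$H_3$ is a stroll, and
\[
\cost(H_3)\ \le\ c(B)+c(w)+\tfrac12c(x)+\tfrac12c(P)-G+\tfrac12\Pi(K)+\pi(V\setminus K).
\]
\end{lemma}

\begin{proof}
The only odd-degree vertices of the multiset union of $F$ and $J$ are $s$ and $t$, so they lie in the same component.
Doubled edges do not change parities. Thus $H_3$ is a stroll.

After contracting the segments, $J$ contains a path from $A_0$ to $A_k$.
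A segment that is not on this path is skipped by one of its edges $f$.
Then either the doubled edges for $f$ connect the segment to an end of $f$, or its penalty is part of $r(f)$. Hence
\begin{equation}\label{eq:H3first}
\cost(H_3)\ \le\ c(F)+c(J)+r(J)+\pi(V\setminus K).
\end{equation}

We claim that $q\coloneqq\frac12\hat x+w+\frac12\chi^P$ is a parity correction vector for $\odd(F)\triangle\{s,t\}$ on the vertex set $K$.
Let $C=\delta(U)$ be a cut that has to be covered, where $U\subseteq K$. There are three cases.

\emph{Case 1: $C$ is an $s$-$t$-cut.} Then $\hat x(C)\ge1$ and $|P\cap C|\ge1$, so $q(C)\ge1$.

\emph{Case 2: $C$ is not an $s$-$t$-cut and meets $P$.} Then $|P\cap C|\ge2$, so $q(C)\ge1$.

\emph{Case 3: $C$ does not meet $P$.} We may assume $s,t\notin U$. As $C$ contains no lonely edge, $|B\cap C|=|F\cap C|$, and this number is odd.
By Lemmas~\ref{lem:tree} and~\ref{lem:split}, $q(C)\ge\ymax(U)+1-\ymax(U)=1$.

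Since $r$ vanishes on $B$, we conclude
\[
c(J)+r(J)\ \le\ c(q)+r(q)\ \le\ \tfrac12c(x)+c(w)+\tfrac12c(P)+\tfrac12r(\hat x).
\]
Insert this, Lemma~\ref{lem:reconnect}, and $c(F)=c(B)-\sum_m\ell_m$ into \eqref{eq:H3first}.
We get the asserted bound, with $\sum_m\ell_m(2-\hat x(C_m))$ in place of $G$.

Let $C=\delta(U)\in\Nscr$ be a lonely cut with $s\in U$ and $B\cap C=\{e_m\}$.
Then $U\cap K=A_0\cup\dots\cup A_{m-1}$, so $2-\hat x(C_m)\ge z_C>0$ by Lemma~\ref{lem:split}.
For every $m$ there is at least one such cut, and by \eqref{eq:dual} their total $\mu$-value is at most $\ell_m$.
Therefore $\sum_m\ell_m(2-\hat x(C_m))\ge G$.
\end{proof}

\section{The weighted average}

We first show that the modified costs $d$ make the gain $G$ large enough to pay for $u$.

\begin{lemma}\label{lem:gain}
$\displaystyle \tfrac4{15}\bigl(c(u)-G\bigr)\ \le\ \tfrac65\bigl(d(B)-c(B)\bigr)-\tfrac65\bigl(d(x)-c(x)\bigr)$.
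\end{lemma}

\begin{proof}
The tree meets every $s$-$t$-cut, so $2-|B\cap C|$ is $1$ for lonely cuts and at most $0$ for all other $C\in\Nscr$. Hence
\[
G\ \ge\ \sum_{C\in\Nscr}\mu_Cz_C\bigl(2-|B\cap C|\bigr)
\ =\ \sum_{C\in\Nscr}\mu_Cz_C^2+\sum_{C\in\Nscr}\mu_Cz_C\bigl(x(C)-|B\cap C|\bigr).
\]
The first sum on the right is at least $c(u)$, by \eqref{eq:dual} and $z^2-z+\frac14=(z-\frac12)^2\ge0$.
By \eqref{eq:dbeta}, the second sum equals $\frac92\bigl((d(x)-c(x))-(d(B)-c(B))\bigr)$.
Multiplying by $\frac4{15}$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm runs in polynomial time and returns a stroll of cost at most
\[
\tfrac85\,c(x)+\tfrac{71}{45}\,\Pi(V).
\]
In particular, the integrality ratio of \eqref{eq:lp} is at most $\frac85$.
\end{theorem}

\begin{proof}
Both LPs can be separated by minimum cut computations, and the growth has $O(|V|)$ events.
The other steps are Lemma~\ref{lem:alimi}, the evaluation of $r$, and one $T$-join computation.
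The vectors $w$ and $\hat x$ occur only in the analysis.

The output costs at most $Z\coloneqq\frac8{15}\cost(H_1)+\frac3{15}\cost(H_2)+\frac4{15}\cost(H_3)$.
In the bounds of Lemma~\ref{lem:H1}, \eqref{eq:H2}, and Lemma~\ref{lem:H3}, the total coefficient of $c(P)$ is $\frac1{15}-\frac3{15}+\frac2{15}=0$. So
\[
Z\ \le\ \tfrac65c(B)+\tfrac45c(w)+\tfrac25c(x)+\tfrac4{15}\bigl(c(u)-G\bigr)+\tfrac2{15}\Pi(K)+\sum_{v\in V\setminus K}\pi_v\bigl(1-\tfrac2{15}y_v\bigr).
\]
By Lemma~\ref{lem:gain} and $c(w)\le d(w)$,
\begin{equation}\label{eq:Z}
Z\ \le\ \tfrac85c(x)+\Bigl(\tfrac65d(B)+\tfrac45d(w)-\tfrac65d(x)\Bigr)+\tfrac2{15}\Pi(K)+\sum_{v\in V\setminus K}\pi_v\bigl(1-\tfrac2{15}y_v\bigr).
\end{equation}
Add the two inequalities of Lemma~\ref{lem:tree} with the weights $\frac25$ and $\frac45$. With $\beta=\frac{13}{36}\pi$ this yields
\[
\tfrac65d(B)+\tfrac45d(w)-\tfrac65d(x)\ \le\ 4\sum_{v\in K}\beta_v(1-y_v)-\tfrac{12}5\sum_{v\in V\setminus K}\beta_vy_v
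\ =\ \tfrac{13}9\Pi(K)-\tfrac{13}{15}\sum_{v\in V\setminus K}\pi_vy_v .
\]
Inserting this into \eqref{eq:Z}, we obtain
\[
Z\ \le\ \tfrac85c(x)+\bigl(\tfrac{13}9+\tfrac2{15}\bigr)\Pi(K)+\Pi(V\setminus K)\ \le\ \tfrac85c(x)+\tfrac{71}{45}\Pi(V).
\]
Finally, $\frac{71}{45}<\frac85$.
\end{proof}

So the integrality ratio lies between $\frac32$ and $\frac85$.
The penalties are not the bottleneck in Theorem~\ref{thm:main}.
The factor $\frac85$ comes from the $s$-$t$-cuts, and Lemma~\ref{lem:gain} has no slack when $z_C=\frac12$.
Li's proof of $\frac32$ without penalties \cite{LiGap} gains on all trees, including those that are not lonely.
It needs spanning trees with at most two components in each of certain vertex sets, and obtains them by matroid intersection.
We do not know how to find such trees when vertices are optional.

\end{document}
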